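\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pos}{\mathcal{P}\mathit{os}}
\newcommand{\nCat}{n\text{-}\mathcal{C}\mathit{at}}
\newcommand{\nCda}{n\text{-}\mathcal{C}_{\mathrm{da}}}
\newcommand{\cDelta}{\mathbf{\Delta}}
\newcommand{\sSet}{\widehat{\cDelta}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\nN}{\mathsf{N}}
\newcommand{\tr}[1]{\tau_{\le #1}}
\newcommand{\cone}[1]{#1^{\triangleright}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}

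\title[A short proof of Gagna's theorem]{A short proof that strict
\texorpdfstring{$n$}{n}-categories and augmented directed complexes model
homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gagna's theorem that, for $1\le n\le\infty$, strict
$n$-categories and augmented directed $n$-complexes model homotopy types.
The left adjoint of the Street nerve is not used. We cover the oriental of a
poset by the orientals of its principal lower sets, and this one cover both
determines its homotopy type and provides a replacement for the counit. The
prerequisites are Quillen's Theorem~A, the last vertex map and Steiner's
description of the standard orientals.
\end{abstract}

\keywords{strict $\infty$-categories, augmented directed complexes, Street
nerve, orientals, homotopy types}

\maketitle

\section*{Introduction}

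By a theorem of Quillen recorded by Illusie~\cite{Illusie}, the nerve
identifies the homotopy category of small categories with that of simplicial
sets. Thomason~\cite{Thomason} refined this to a Quillen equivalence, and
Chiche~\cite{Chiche} extended the equivalence of homotopy categories to strict
$2$-categories. Ara and Maltsiniotis~\cite{AM} conjectured the same for strict
$n$-categories with the nerve of Street~\cite{Street}, and for the augmented
directed complexes of Steiner~\cite{Steiner}.
Gagna~\cite[Theorems~5.6 and~5.7]{Gagna} proved both statements, in every
dimension $1\le n\le\infty$.

Gagna replaces a simplicial set by the nerve of a poset, using results of
Fritsch and Latch~\cite{FL} and of Thomason on double subdivision. This reduces
the problem to ``condition~(e)'': the unit of the nerve adjunction is a weak
equivalence on nerves of posets. The original proof of this condition
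in~\cite{AM} rests on an $\infty$-categorical Theorem~A and on a comparison of
nerves. Gagna gives a second one by an explicit simplicial homotopy, for which
he uses a result on the hom-objects of orientals of
posets~\cite[Proposition~10.6]{AM} and a comparison of two truncation functors.
Both proofs need the value of the left adjoint of the Street nerve on the nerve
of a poset, a colimit of $\infty$-categories computed in~\cite[\S\S8--9]{AM}.
More recently, a preprint of OpenAI~\cite{OpenAI} obtained a stronger result
for $n$-categories, namely a Thomason model structure Quillen equivalent to
simplicial sets. It reproves condition~(e) by constructing cylinders for the
Gray tensor product and gluing along lower sets.

The purpose of this paper is to prove both of Gagna's theorems with none of
these results as input. For a poset $E$, let $\Or(E)$ be the $\infty$-category
that Steiner's construction attaches to the chain complex of $E$. Our argument
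rests on three facts, each proved in a few lines.
\begin{enumerate}
\item A cell of $\Or(E)$ ending at the object $b$ only involves elements
$\le b$ (Lemma~\ref{lem:support}).
\item If $E$ has a greatest element, the nerve of $\Or(E)$ is a retract of its
cone (Lemma~\ref{lem:cone}).
\item The property in (2) passes to truncations, whether they are taken in
$\infty$-categories or in complexes (Proposition~\ref{prop:descent}).
\end{enumerate}
By Quillen's Theorem~A, they imply that $\Or(E)$ and its truncations have the
homotopy type of $E$. Fact~(1) also lets us define an $\infty$-functor on
$\Or(E)$ one principal lower set at a time. For a suitable poset of simplices,
this produces the map that would otherwise come from the counit. We therefore
never need to know that $\Or(E)$ is a value of the left adjoint, or that it is
free.

Several ingredients come from earlier work. The formal argument of
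Section~\ref{sec:criterion} is Gagna's, after Fritsch and Latch, with the
adjunction removed. Our poset of simplices is a form of Segal's
unravelling~\cite{Segal}. Statements close to~(1) are
\cite[Proposition~10.6]{AM} and \cite[Lemma~6.4]{Gagna}. The chain operator
behind~(2) is the usual cone operator. It underlies the contractions
of~\cite[\S6]{AM} and Burroni's expansions (see~\cite{ALM}), and it is a special
case of the concatenation in~\cite[\S6]{Gagna}. A reduction through lower sets
to the case of a greatest element is also made in~\cite{OpenAI}. The savings
here come from the direct proof of~(1), the simplicial proof of~(3), and the
construction of the counit by gluing.

All higher categories and functors are strict. We write $\sSet$ for the
category of simplicial sets, $[p]$ for the poset $\{0<\dots<p\}$, $N$ for the
nerve of ordinary categories, and $\Delta^p=N[p]$. For $b$ in a poset $E$ we
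put $E_{\le b}=\{a\in E : a\le b\}$. ``Contractible'' means weakly
contractible, and a homotopy category is a localisation at the weak
equivalences.

\section{A poset of simplices}

\begin{paragr}\label{par:classical}
We use two classical results. The first is Quillen's
Theorem~A~\cite[\S1]{Quillen}: if $u\colon I\to J$ is a functor between small
categories and every comma category $u/j$ has contractible nerve, then $Nu$ is
a weak equivalence.

For the second, let $\cDelta/X$ be the category of simplices of a simplicial
set $X$. The \emph{last vertex map} $\ell_X\colon N(\cDelta/X)\to X$ sends
$\Delta^{p_0}\to\dots\to\Delta^{p_k}\to X$ to the composite
$\Delta^k\to\Delta^{p_k}\to X$, where the first map takes $i$ to the image of
the last vertex of $\Delta^{p_i}$. It is natural in $X$ and is a weak
equivalence (\cite[Theorem~18.9.3]{Hirschhorn}, \cite[Tag~02QS]{Kerodon}).

The following consequence is a standard form of the fibre lemma of
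McCord~\cite{McCord} and Quillen.
\end{paragr}

\begin{lemma}\label{lem:fibre}
Let $E$ be a poset and $\pi\colon Y\to NE$ a simplicial map. If
$\pi^{-1}(NE_{\le b})$ is contractible for every $b\in E$, then $\pi$ is a weak
equivalence.
\end{lemma}

\begin{proof}
Let $u\colon\cDelta/Y\to E$ send $y$ to the last vertex of $\pi(y)$. Then
$u/b=\cDelta/\pi^{-1}(NE_{\le b})$ and $Nu=\pi\ell_Y$. Apply the two results
of~\ref{par:classical}.
\end{proof}

\begin{paragr}\label{par:P}
For a simplicial set $X$, let $P(X)$ be the poset of pairs $(S,x)$, where
$S\subset\mathbb{N}$ is finite and non-empty and $x\colon NS\to X$ is a
simplicial map. The order is
\[
(T,y)\le(S,x)\quad\text{if}\quad T\subset S\ \text{ and }\ y=x|_{NT}.
\]
This defines a functor $P\colon\sSet\to\Pos$ to the category of posets. Each
$S$ is uniquely isomorphic to some $[p]$, which gives a functor
$v\colon P(X)\to\cDelta/X$ and a natural map
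\[
\gamma_X=\ell_X\circ Nv\colon NP(X)\longrightarrow X.
\]
For $b=(S,x)$, define $\mu_b\colon P(X)_{\le b}\to S$ by $\mu_b(T,y)=\max T$.
By the definition of~$\ell_X$,
\begin{equation}\label{eq:gamma}
\gamma_X=x\circ N\mu_b\qquad\text{on }N(P(X)_{\le b}).
\end{equation}
\end{paragr}

\begin{prop}\label{prop:gamma}
The map $\gamma_X$ is a weak equivalence for every $X$.
\end{prop}

\begin{proof}
The comma category of $v$ over a $p$-simplex of $X$ is the poset $P(\Delta^p)$
of monotone maps $\varphi\colon S\to[p]$. By~\ref{par:classical}, it suffices
to show that this non-empty poset has contractible nerve. Let $F$ be a finite
subposet, and choose an integer $m$ greater than all elements of the sets $S$
occurring in $F$. Extend each $\varphi$ in $F$ to $\varphi'$ by
$\varphi'(m)=p$. The inequalities
\[
(S,\varphi)\le(S\cup\{m\},\varphi')\ge(\{m\},\,m\mapsto p)
\]
relate three monotone maps $F\to P(\Delta^p)$, so the inclusion of $F$ is
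null-homotopic. By compactness, every map from a sphere to $|NP(\Delta^p)|$
factors through some $|NF|$, and is therefore null-homotopic.
\end{proof}

\section{An Illusie--Quillen criterion without adjoints}\label{sec:criterion}

\begin{paragr}
Let $U\colon\C\to\sSet$ be any functor. A morphism $f$ of $\C$ is called a
\emph{weak equivalence} if $Uf$ is one. The next statement isolates what is
used in the proof of~\cite[Theorem~2.4]{Gagna}.
\end{paragr}

\begin{prop}\label{prop:criterion}
Suppose given a functor $L\colon\Pos\to\C$, natural weak equivalences
$\eta_E\colon NE\to ULE$, and natural morphisms $\eps_C\colon LPUC\to C$ such
that
\begin{equation}\label{eq:triangle}
U(\eps_C)\circ\eta_{PUC}=\gamma_{UC}.
\end{equation}
Then $U$ and $LP$ induce quasi-inverse equivalences between the homotopy
categories of $\C$ and $\sSet$.
\end{prop}

\begin{proof}
The natural weak equivalences $X\leftarrow NPX\to ULPX$ show that $LP$
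preserves weak equivalences and that $ULP$ becomes isomorphic to the identity
after localisation. By~\eqref{eq:triangle} and two-out-of-three, each $\eps_C$
is a weak equivalence, so $LPU$ also becomes isomorphic to the identity.
\end{proof}

\section{Recollections on complexes and orientals}

\begin{paragr}
We identify a cell of an $\infty$-category $C$ with its iterated identities.
Thus the $k$-cells form a sub-$\infty$-category $C_k$, and $C$ is an
$n$-category when $C=C_n$. The \emph{$0$-source} and \emph{$0$-target} of a
cell are the objects obtained by iterating source and target.

An \emph{augmented directed complex} is a chain complex $(K_k,d)_{k\ge0}$ of
abelian groups with an augmentation $e\colon K_0\to\mathbb{Z}$, $ed=0$, and a
submonoid of \emph{positive} chains in each $K_k$. Morphisms are chain maps
preserving the augmentation and positivity. We call $K$ an \emph{$n$-complex}
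if $K_k=0$ for $k>n$. For $1\le n\le\infty$, the categories of small
$n$-categories and of $n$-complexes are denoted by $\nCat$ and $\nCda$.

Steiner's functor $\nu$ \cite[Definitions~2.6 and~2.8]{Steiner} sends $K$ to
the $\infty$-category whose cells are the sequences $z=(z_k^-,z_k^+)_{k\ge0}$
of positive chains $z_k^\pm\in K_k$, almost all zero, with
\[
e(z_0^\pm)=1,\qquad dz_k^\pm=z_{k-1}^+-z_{k-1}^-\quad(k\ge1).
\]
The $k$-cells are the sequences vanishing above degree $k$. The $0$-source and
$0$-target of $z$ are $z_0^-$ and $z_0^+$. Morphisms of complexes act
entrywise.
\end{paragr}

\begin{paragr}
For a poset $E$, let $\ch E$ be the normalised chain complex of $NE$. Its basis
in degree $k$ consists of the tuples $(a_0,\dots,a_k)$ with $a_0<\dots<a_k$,
and a weakly increasing tuple with a repetition stands for $0$. The formula
\[
d(a_0,\dots,a_k)=\sum_{i=0}^k(-1)^i(a_0,\dots,\widehat{a_i},\dots,a_k)
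\qquad(k\ge1)
\]
holds for all weakly increasing tuples. We put $e(a)=1$ for $a\in E$, and call
a chain positive when its coefficients are non-negative.

The \emph{oriental} of $E$ is $\Or(E)=\nu\ch E$. Its objects are the elements
of $E$. Both $\ch$ and $\Or$ are functors on $\Pos$. For a subposet
$F\subset E$, the $\infty$-category $\Or(F)$ consists of the cells of $\Or(E)$
with all entries in $\ch F$. The $\Or[p]$ are Street's
orientals~\cite[Theorem~3.2]{SteinerOr}. The \emph{Street nerve} and the
\emph{Steiner nerve} are given by
\[
(N_\infty C)_p=\Hom(\Or[p],C),\qquad(\nN K)_p=\Hom(\ch[p],K).
\]
Their restrictions to $\nCat$ and $\nCda$ define the weak equivalences of these
categories. We need Steiner's theory only for the posets $[p]$.
\end{paragr}

\begin{thm}[Steiner]\label{thm:steiner}
Let $p\ge0$.
\begin{enumerate}
\item[(a)] For every $K$, the map
$\nu\colon\Hom(\ch[p],K)\to\Hom(\Or[p],\nu K)$ is bijective. Hence
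$\nN K\cong N_\infty\nu K$.
\item[(b)] The $p$-category $\Or[p]$ is freely generated by its \emph{atoms}.
That is, each subset $\sigma\subset[p]$ with $k+1$ elements determines a
$k$-cell $\langle\sigma\rangle$, compatibly with injections $[r]\to[p]$. For
$k=0$ these are the objects. For $k\ge1$, extending an $\infty$-functor
$u\colon\Or[p]_{k-1}\to C$ to $\Or[p]_k$ is the same as choosing, for each
$k$-dimensional atom $\langle\sigma\rangle\colon s\to t$, a $k$-cell
$u(s)\to u(t)$ of $C$ as its image.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite{Steiner}: Example~3.8, together with Theorems~2.11 and~5.6 for~(a),
and with Definition~3.2 and Theorem~6.1 for~(b).
\end{proof}

\section{Truncations and cones}

\begin{paragr}\label{par:quotient}
Let $1\le n<\infty$. The inclusions of $n$-categories into $\infty$-categories
and of $n$-complexes into complexes have left adjoints, both written $\tr n$.
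The $n$-category $\tr nA$ is obtained from $A_n$ by identifying $n$-cells
joined by a zigzag of $(n+1)$-cells. The $n$-complex $\tr nK$ agrees with $K$
below degree $n$. In degree $n$ it is $K_n/dK_{n+1}$, with the classes of
positive chains as positive elements.

Call an $\infty$-functor $q\colon A\to B$ an \emph{$n$-quotient} if $B$ is an
$n$-category, $A_{n-1}\to B_{n-1}$ is bijective, and $A_n\to B_n$ is
surjective. Both
\[
A\longrightarrow\tr nA\qquad\text{and}\qquad\nu K\longrightarrow\nu\tr nK
\]
are $n$-quotients. For the second, an $n$-cell is lifted by choosing a positive
representative of its entry $z_n^-=z_n^+$. For $n=\infty$, we let $\tr n$ be
the identity, and an $n$-quotient means an isomorphism.

Part~(b) of the next lemma is contained in Street's observation that the nerve
of an $n$-category is $(n+1)$-coskeletal~\cite{Street}. We include its proof.
\end{paragr}

\begin{lemma}\label{lem:skeleton}
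Let $q\colon A\to B$ be an $n$-quotient with $n$ finite, and let
$Y=N_\infty B$.
\begin{enumerate}
\item[(a)] The inclusion of the $n$-skeleton $\Sk_nY\subset Y$ factors through
$N_\infty q$.
\item[(b)] For $p\ge n+2$, every map $\partial\Delta^p\to Y$ extends to
$\Delta^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\Or[p]$ is a $p$-category, $N_\infty q$ is bijective on $p$-simplices
for $p<n$. Given $y\colon\Or[n]\to B$, lift its restriction to $\Or[n]_{n-1}$,
and choose an $n$-cell of $A$ above $y\langle[n]\rangle$. This cell has the
required source and target because $q$ is injective on $A_{n-1}$. So $y$ lifts,
by Theorem~\ref{thm:steiner}(b). Now choose a lift of each non-degenerate
$n$-simplex $y$. Its faces are the unique lifts of the faces of $y$, so we
obtain the required map $\Sk_nY\to N_\infty A$.

(b) We are given $\infty$-functors $y_S\colon\Or(S)\to B$, for
$\varnothing\ne S\subsetneq[p]$, compatible with restriction. By induction on
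$k<p$, define $y\colon\Or[p]_k\to B$ agreeing with each $y_S$ on $\Or(S)_k$, by
setting $y\langle\sigma\rangle=y_\sigma\langle\sigma\rangle$.
Theorem~\ref{thm:steiner}(b) allows this choice, since the source and target of
$\langle\sigma\rangle$ lie in $\Or(\sigma)_{k-1}$. Applied to $\Or(S)$, it also
gives the agreement with $y_S$. Finally, the source and target of the top atom
are sent to parallel $(p-1)$-cells of $B$. As $p-1>n$, these are identities of
the same cell, hence equal. Send the top atom to their identity.
\end{proof}

\begin{paragr}\label{par:cone}
Let $\cone Y=Y\star\Delta^0$ be the cone on a simplicial set $Y$. It is glued
from an apex and one copy of $\Delta^{p+1}$ for each $p$-simplex of $Y$. The
last vertex of each copy is the apex, and each operator
$\varphi\colon[r]\to[p]$ acts through its extension
$\varphi^+\colon[r+1]\to[p+1]$ with $\varphi^+(r+1)=p+1$. The non-degenerate
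simplices of $\cone Y$ are those of $Y$, their cones, and the apex.

We say that $Y$ is \emph{conical} if the inclusion $Y\subset\cone Y$ has a
retraction. Cones are contractible, hence so are conical simplicial sets.
\end{paragr}

\begin{prop}\label{prop:descent}
Let $q\colon A\to B$ be an $n$-quotient, $1\le n\le\infty$. If $N_\infty A$ is
conical, then so is $N_\infty B$.
\end{prop}

\begin{proof}
We may assume that $n$ is finite. Put $Y=N_\infty B$ and $Z=\Sk_nY$. The lift
of Lemma~\ref{lem:skeleton}(a), a retraction for $N_\infty A$, and $N_\infty q$
give a composite
\[
\cone Z\longrightarrow\cone{(N_\infty A)}\longrightarrow N_\infty A
\longrightarrow Y
\]
which extends the inclusion of $Z$. Together with the identity of $Y$, it
defines a map $Y\cup\cone Z\to Y$. The remaining non-degenerate simplices of
$\cone Y$ are cones on simplices of dimension $>n$, so they have dimension at
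least $n+2$. By Lemma~\ref{lem:skeleton}(b), the map extends over them, one
dimension after another.
\end{proof}

\section{The equivalences of homotopy categories}

We first show that the $\Or(E_{\le b})$ cover $\Or(E)$. We then deduce the main
theorem, leaving the computation of the homotopy type of $\Or(E)$ and its
truncations to the last section.

\begin{lemma}\label{lem:support}
Let $E$ be a poset. Every cell of $\Or(E)$ with $0$-target $b$ belongs to
$\Or(E_{\le b})$. In particular, its $0$-source is $\le b$.
\end{lemma}

\begin{proof}
The \emph{vertices} of a chain are the finitely many elements of $E$ occurring
in its basis tuples with non-zero coefficient. We claim that \emph{if $x$ is a
positive $k$-chain, $k\ge1$, and $m$ is maximal among its vertices, then $m$ is
a vertex of $dx$, with positive coefficient if $k=1$.}

By maximality, $m$ can only occur at the end of a tuple of $x$. So
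$x=(w,m)+x'$, where $w$ is a non-zero positive $(k-1)$-chain, $(w,m)$ is
obtained by appending $m$ to each of its tuples, and $m$ is a vertex of neither
$w$ nor $x'$. The part of $dx$ involving $m$ is $e(w)\,m$ if $k=1$, and
$(dw,m)$ if $k>1$. In the first case $e(w)>0$. In the second, $dw\ne0$ by the
claim for $k-1$, applied to a maximal vertex of $w$. The claim follows by
induction.

Now let $z$ be a cell with $z_0^+=b$. As $dz_1^\pm=b-z_0^-$, the only possible
maximal vertex of $z_1^\pm$ is $b$. Hence $z_1^\pm$ lies in $\ch E_{\le b}$,
and so does $z_0^-=b-dz_1^+$. For $k\ge2$, each maximal vertex of $z_k^\pm$ is
a vertex of $z_{k-1}^+-z_{k-1}^-$, and so is $\le b$ by induction on $k$. Thus
all entries of $z$ lie in $\ch E_{\le b}$.
\end{proof}

\begin{thm}[Gagna]\label{thm:main}
For every $1\le n\le\infty$, the functors
\[
N_\infty\colon\nCat\longrightarrow\sSet\qquad\text{and}\qquad
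\nN\colon\nCda\longrightarrow\sSet
\]
induce equivalences of homotopy categories. Quasi-inverses are induced by
$X\mapsto\tr n\Or(PX)$ and $X\mapsto\tr n\ch(PX)$ respectively.
\end{thm}

\begin{proof}
We apply Proposition~\ref{prop:criterion} with $L=\tr n\Or$ in the first case
and $L=\tr n\ch$ in the second. The map $\eta_E$ sends a simplex
$\sigma\colon[p]\to E$ to $\Or(\sigma)$, respectively $\ch(\sigma)$, followed
by the projection to the truncation. It is natural in $E$. It is a weak
equivalence by Theorem~\ref{thm:poset} below, applied to the $n$-quotient
$\Or(E)\to\tr n\Or(E)$, respectively $\Or(E)\to\nu\tr n\ch E$. In the second
case we use the isomorphism $\nN\cong N_\infty\nu$. It remains to construct
$\eps$.

Let $C$ be an $n$-category and $E=P(N_\infty C)$. An element of $E$ is a pair
$b=(S,x)$, where $x\colon\Or(S)\to C$ is an $\infty$-functor. With $\mu_b$ as
in~\ref{par:P}, put
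\[
u_b=x\circ\Or(\mu_b)\colon\Or(E_{\le b})\longrightarrow C.
\]
If $a\le b$, then $u_b$ restricts to $u_a$, by the definition of the order on
$E$. Lemma~\ref{lem:support} lets us define $u\colon\Or(E)\to C$ on cells by
$u(z)=u_a(z)$, where $a$ is the $0$-target of $z$. Then $u$ agrees with $u_b$
on the whole of $\Or(E_{\le b})$, for every $b$.

Two composable cells have comparable $0$-targets: either these are equal, or
one of them is the $0$-source of the other cell. So every cell, and every
composable pair of cells, lies in a single $\Or(E_{\le b})$. It follows that
$u$ is an $\infty$-functor. As $C$ is an $n$-category, $u$ factors uniquely
through an $n$-functor $\eps_C\colon\tr n\Or(E)\to C$.

An $n$-functor $f\colon C\to C'$ induces the map $g\colon(S,x)\mapsto(S,fx)$ of
posets, and $\mu_{g(b)}\,g=\mu_b$ on $E_{\le b}$. Hence
$u_{g(b)}\Or(g)=fu_b$ on $\Or(E_{\le b})$, which shows that $\eps$ is natural.
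Finally, if $\sigma\colon[p]\to E$ has last vertex $b=(S,x)$, then
\[
u\circ\Or(\sigma)=x\circ\Or(\mu_b\sigma)=\gamma_{N_\infty C}(\sigma)
\]
by~\eqref{eq:gamma}. This is~\eqref{eq:triangle}.

Now let $K$ be an $n$-complex and $E=P(\nN K)$. An element $b=(S,x)$ gives a
morphism $u_b=x\circ\ch(\mu_b)\colon\ch E_{\le b}\to K$, and these morphisms
are again compatible. Define $u\colon\ch E\to K$ by applying $u_b$ to each
basis tuple ending in $b$. Then $u$ restricts to $u_b$ on $\ch E_{\le b}$.
Every basis tuple lies in one of these subcomplexes, so $u$ is a morphism. It
factors through $\eps_K\colon\tr n\ch E\to K$. Naturality
and~\eqref{eq:triangle} follow from the two computations above, with $\ch$ in
place of $\Or$.
\end{proof}

\section{The cone contraction}

\begin{lemma}\label{lem:cone}
If the poset $E$ has a greatest element $t$, then $N_\infty\Or(E)$ is conical.
\end{lemma}

\begin{proof}
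By Theorem~\ref{thm:steiner}(a), we may work with $Y=\nN\ch E$. Define a linear
map $h\colon(\ch E)_k\to(\ch E)_{k+1}$ by
$h(a_0,\dots,a_k)=(a_0,\dots,a_k,t)$. It preserves positivity, and for a
$k$-chain $x$ the boundary formula gives
\[
dhx=e(x)\,t-x\quad(k=0),\qquad dhx=hdx+(-1)^{k+1}x\quad(k\ge1).
\]
Extend a simplex $f\colon\ch[p]\to\ch E$ of $Y$ to a linear map
$\hat f\colon\ch[p+1]\to\ch E$ by
\[
\hat f(p+1)=t,\qquad\hat f(i_0,\dots,i_k,p+1)=hf(i_0,\dots,i_k)
\quad(i_k\le p).
\]
The operation of appending $p+1$ to a chain of $\ch[p]$ satisfies the same two
identities as $h$, with $p+1$ in place of $t$. Since $f$ commutes with $d$ and
$e$, it follows that $\hat f$ is a chain map. It preserves positivity and the
augmentation, so it is a $(p+1)$-simplex of $Y$, with last face $f$ and last
vertex $t$. For any $\varphi\colon[r]\to[p]$, the defining formulas give
\[
\hat f\circ\ch(\varphi^+)=\widehat{f\circ\ch(\varphi)}.
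\]
By~\ref{par:cone}, the simplices $\hat f$ therefore define a retraction
$\cone Y\to Y$.
\end{proof}

\begin{thm}\label{thm:poset}
Let $E$ be a poset and $q\colon\Or(E)\to B$ an $n$-quotient,
$1\le n\le\infty$. Then the map
\[
\eta\colon NE\longrightarrow N_\infty B,\qquad
\sigma\longmapsto q\circ\Or(\sigma),
\]
is a weak equivalence.
\end{thm}

\begin{proof}
Since $n\ge1$, the $\infty$-functor $q$ identifies the objects of $B$ with the
elements of $E$. It is surjective on $1$-cells, so by Lemma~\ref{lem:support}
there is a $1$-cell $a\to b$ in $B$ only if $a\le b$. The vertices of any
simplex of $N_\infty B$ are thus weakly increasing. Recording them defines a
map $\pi\colon N_\infty B\to NE$ with $\pi\eta=1$.

Fix $b\in E$, and let $B'$ be the full sub-$\infty$-category of $B$ on the
objects $\le b$. Then $\pi^{-1}(NE_{\le b})=N_\infty B'$. By
Lemma~\ref{lem:support} we have $q^{-1}(B')=\Or(E_{\le b})$, so $q$ restricts
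to an $n$-quotient $\Or(E_{\le b})\to B'$. Lemma~\ref{lem:cone} and
Proposition~\ref{prop:descent} show that $N_\infty B'$ is conical, hence
contractible. By Lemma~\ref{lem:fibre}, $\pi$ is a weak equivalence, and
therefore so is $\eta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
For $B=\nu\tr n\ch E$, Theorem~\ref{thm:poset} is condition~(e) for
$n$-complexes. For $B=\tr n\Or(E)$, it becomes condition~(e) for $n$-categories
once one knows that the left adjoint of $N_\infty$ sends $NE$ to $\Or(E)$
\cite[Theorem~9.5]{AM}. That identification was not needed for
Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Working with $n$-quotients also avoids the comparison map
$\tr n\nu K\to\nu\tr nK$ used in paragraphs~4.3 and~5.5 of the arXiv version
of~\cite{Gagna}. This map is not invertible for every complex with a basis.
Take vertices $a,b,c$, edges $f,g\colon a\to b$, $h\colon b\to c$ and
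$k\colon a\to c$, and two generators of degree $2$ with boundaries $k-f-h$ and
$k-g-h$. Then $f=g$ in $\nu\tr1K$. However, $f$ and $g$ are the only $1$-cells
from $a$ to $b$ in $\nu K$, and the boundary of every non-zero positive
$2$-chain involves $k$. So $f\ne g$ in $\tr1\nu K$.
\end{remark}

\end{document}
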